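\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title[Almost arbitrary Steklov spectra]{Compact manifolds with fixed boundary and almost arbitrary Steklov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension at least $3$ with boundary $\Sigma$. We prove that, up to an arbitrarily small relative error, Weyl's law is the only constraint on the Steklov spectra of metrics which agree with $g$ near $\Sigma$. Given a positive non-decreasing sequence which obeys this law, we construct such a metric whose first $N$ non-zero eigenvalues are exactly the first $N$ terms, and all of whose other non-zero eigenvalues are within a factor $1\pm\eps$ of the corresponding terms. The metric can be chosen conformal to $g$, or else with the same volume form as $g$, and the deformation can be confined to any connected neighbourhood of $\Sigma$. In particular, on every such manifold the spectral gap is unbounded when both the boundary and the volume are fixed. This was known under symmetry or product assumptions.
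\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n+1$ with non-empty boundary $\Sigma$. Its Steklov eigenvalues $0=\sigma_1<\sigma_2\le\sigma_3\le\cdots$ are the eigenvalues, listed with multiplicity, of the operator which sends a function on $\Sigma$ to the outward normal derivative of its harmonic extension. They obey the Weyl law
\begin{equation}\label{weyl}
\sigma_k=Wk^{1/n}+O(1),\qquad W=2\pi\,(\omega_n|\Sigma|)^{-1/n},
\end{equation}
where $\omega_n$ is the volume of the unit ball of $\R^n$. See the survey \cite{CGGS}. The boundary therefore determines the spectrum to leading order at infinity. This paper is about what remains free.

\smallskip
\emph{Which sequences can be approximated by the Steklov spectra of metrics on $M$ that agree with $g$ near the boundary?}

\subsubsection*{Large eigenvalues}
On a surface, $\sigma_2$ is bounded in terms of the genus and of the length of the boundary \cite{Ko}. In dimension $\ge3$, Colbois, El Soufi and Girouard \cite[Theorem 1.1]{CEG} proved that $\sigma_2$ is unbounded among conformal metrics which agree with $g$ on $\Sigma$. They also proved that if $\Sigma$ has $b$ components, then $\sigma_{b+1}$ is unbounded under deformations supported in a thin collar. Cianci and Girouard \cite{CG} extended this to any neighbourhood of $\Sigma$, with $b$ the number of its components that meet $\Sigma$.

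In these constructions the volume tends to infinity, which is unavoidable in a conformal class \cite{Ha}. Large eigenvalues with fixed boundary and fixed volume have been obtained in special cases. In \cite{CG}, $\Sigma$ is connected, has dimension $\ge3$, and carries a unit Killing field whose dual $1$-form has nowhere vanishing differential. Girouard and Polymerakis \cite{GP} raised the question for a general $(M,g)$. They settled it when $\Sigma$ is a connected Riemannian product, and when $M=B\times F$ is a Riemannian product with $F$ closed and $\dim B>\dim F\ge1$. Even when the boundary metric is left free, the unboundedness of $\sigma_2|\Sigma|\,|M|^{(1-n)/(n+1)}$ on every fixed manifold was recently stated as a conjecture by Noutchegueme \cite[Conjecture 3.3]{No}.

\subsubsection*{Prescribed eigenvalues}
Following the work of Colin de Verdi\`ere on the Laplacian \cite{CdV}, Jammes \cite{Ja} prescribed any finite part of the Steklov spectrum within a conformal class. His theorem does not fix the boundary metric or the volume, and it does not control the remaining eigenvalues. For the Laplacian, the volume can be prescribed together with finitely many eigenvalues \cite{Lo,HW}.

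\medskip
Our main result controls all the eigenvalues at once.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n+1\ge3$ with boundary $\Sigma\neq\emptyset$. Let $V$ be an open neighbourhood of $\Sigma$, and let $b$ be the number of connected components of $V$ which meet $\Sigma$. Let $0<s_{b+1}\le s_{b+2}\le\cdots$ be any sequence such that
\begin{equation}\label{weyls}
s_k\sim Wk^{1/n}\qquad\text{as }k\to\infty.
\end{equation}
For every $N\in\N$ and $\eps>0$ there is a smooth metric $g'$ on $M$, equal to $g$ near $\Sigma$ and in $M\setminus V$, such that
\[
\sigma_k(g')=s_k\quad\text{for }b<k\le N,\qquad
\Bigl|\frac{\sigma_k(g')}{s_k}-1\Bigr|<\eps\quad\text{for all }k>b.
\]
Moreover, one can impose either one of the following conditions:

\smallskip\noindent (i) $g'$ is conformal to $g$;

\smallskip\noindent (ii) $g'$ has the same volume form as $g$.
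\end{thm}

If $V$ is connected, for instance if $V=M$, then $b=1$ and the theorem covers the whole non-zero spectrum. Taking $s_k=\max(S,Wk^{1/n})$ with $S$ large, part (i) gives back \cite[Theorem 1.1]{CEG} and its localized version in \cite{CG}. Part (ii) gives the following.

\begin{cor}\label{cor}
For $M$, $V$ and $b$ as above, there are metrics $g_\eps$, equal to $g$ near $\Sigma$ and in $M\setminus V$, such that $dv_{g_\eps}=dv_g$ and $\sigma_{b+1}(g_\eps)\to\infty$ as $\eps\to0$.
\end{cor}

With $V=M$, this answers the question of \cite{GP} for every manifold of dimension $\ge3$, and it proves \cite[Conjecture 3.3]{No}. One can also prescribe any value of the total volume, by first modifying $g$ away from $\Sigma$.

\medskip
The restrictions in Theorem \ref{thm:main} are necessary. By \eqref{weyl}, a sequence which can be approximated for every $\eps$ must satisfy \eqref{weyls}. One cannot take $\eps=0$, because $s_k=Wk^{1/n}+\log k$ satisfies \eqref{weyls} but not \eqref{weyl}. The theorem fails for surfaces by \cite{Ko}, and (i) and (ii) cannot be imposed together by \cite{Ha}. Finally, $\sigma_b$ remains bounded when $V$ is a thin collar \cite[Proposition 3.2]{CEG}.

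\medskip
The main idea of the proof is to raise the spectrum so gradually that it becomes, up to a small relative error, a subsequence of $(s_k)$ which omits only finitely many terms. The missing terms are then inserted with small insulated cavities. Several ingredients come from elsewhere. Expansions in a collar are used as in \cite{CEG}, here with the weight $t^\alpha$ of Caffarelli and Silvestre \cite{CS} for small $\alpha$. The use of a complete graph and of a stability argument to obtain exact multiplicities is due to Colin de Verdi\`ere \cite{CdV}, and was adapted to the Steklov problem in \cite{Ja}. Small cavities are a familiar way of creating spectrum \cite{HSS,Kh}. The volume form is corrected with laminates, a classical tool of homogenisation theory \cite{Ta}.

\subsection{Plan of the paper}
Section \ref{sec:var} contains the variational setting and two general tools. The first restores the volume form at an arbitrarily small spectral cost, and the second turns approximate eigenvalues into exact ones. In Section \ref{sec:main} we raise the spectrum, insert eigenvalues, and prove Theorem \ref{thm:main}.

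\section{Variational characterisation and control of eigenvalues}\label{sec:var}

From now on $M$, $g$, $V$, $b$ and $(s_k)$ are as in Theorem \ref{thm:main}. After rescaling, we assume that $W=1$. We write $g_0$ for the metric on $\Sigma$ and $\|\cdot\|$ for the norm of $L^2(\Sigma,g_0)$. Integrals are taken with respect to $g$.

A \emph{conductivity} is a smooth field $\gamma$ of positive definite quadratic forms on $T^*M$. For $u\in H^1(M)$ and $f\in H^{1/2}(\Sigma)$, set
\[
E_\gamma(u)=\int_M\gamma(du,du),\qquad q_\gamma(f)=\min\{E_\gamma(u):u|_\Sigma=f\}.
\]
The form $q_\gamma$ defines a self-adjoint operator $\Lambda_\gamma$ in $L^2(\Sigma)$, with eigenvalues
\[
\sigma_k(\gamma)=\min_{\dim\mathcal F=k}\ \max_{0\ne f\in\mathcal F}\frac{q_\gamma(f)}{\|f\|^2}.
\]
If $E_\gamma(u)\ge s\|u\|^2$ for all $u$ which satisfy $k-1$ given linear conditions, then $\sigma_k(\gamma)\ge s$.

A \emph{weight} is a smooth positive function $w$, identified with the conductivity $wg^{-1}$. If $w=1$ near $\Sigma$, the $\sigma_k(w)$ are the Steklov eigenvalues of the conformal metric $w^{2/(n-1)}g$. Let $\det\gamma$ denote the determinant in a $g$-orthonormal coframe. If $\det\gamma=1$ and $\gamma=g^{-1}$ near $\Sigma$, then the metric dual to $\gamma$ has volume form $dv_g$ and Steklov eigenvalues $\sigma_k(\gamma)$.

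A family $(\gamma_c)_{c\in P}$, with $P$ compact, is \emph{admissible} if it is continuous in the $C^\infty$ topology and all its members equal $g^{-1}$ outside one compact subset of $V\setminus\Sigma$.

We will use the standard fact that a closed submanifold $\Gamma\subset\Sigma$ of dimension at most $n-1$ has zero capacity in $M$. That is, there are Lipschitz functions $\xi:M\to[0,1]$ which vanish near $\Gamma$, equal $1$ outside an arbitrarily small neighbourhood of $\Gamma$, and have arbitrarily small Dirichlet energy.

\subsection{Restoring the volume form}

\begin{prop}\label{prop:lam}
For every admissible family $(\gamma_c)_{c\in P}$ and every $\eta>0$, there is an admissible family $(\tilde\gamma_c)_{c\in P}$ such that
\[
\det\tilde\gamma_c=1\qquad\text{and}\qquad e^{-\eta}q_{\gamma_c}\le q_{\tilde\gamma_c}\le e^{\eta}q_{\gamma_c}.
\]
\end{prop}

\begin{proof}
Using a partition of unity, write $-\log\det\gamma_c$ as a finite sum of functions $h=h_c$, continuous in $c$, such that $|h|\le1/10$ and each $h$ is supported in a fixed compact subset of a coordinate domain $O\subset V\setminus\Sigma$. We treat these functions one after another. It is thus enough to multiply the determinant of an admissible family by $e^h$, while changing its forms $q$ by a factor arbitrarily close to $1$. We omit the index $c$. All the choices below are continuous in $c$, and all the estimates are uniform.

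Let $y_0,\dots,y_n$ be the coordinates on $O$. The Gram--Schmidt process gives vector fields $X_0,\dots,X_n$ on $O$ such that
\[
\gamma=\sum_{i=0}^nX_i\otimes X_i,\qquad X_0y_0\neq0,\qquad X_iy_0=0\quad(i\ge1).
\]
Fix $\beta\in C_c^\infty(O)$ with $0\le\beta\le1$ and $\beta=1$ on $\supp h$. For $(y,s)\in O\times\R$ put
\[
p_1=1+\tfrac12\beta\cos s,\qquad p_2=1+4(e^h-1)\cos s,\qquad p_0=e^{-h}p_1p_2 .
\]
These three functions are positive and $2\pi$-periodic in $s$, with mean value $1$. For $m\in\N$, evaluate them at $(y,my_0)$ and define
\[
\gamma_m=p_0^{-1}X_0\otimes X_0+p_1X_1\otimes X_1+p_2X_2\otimes X_2+\sum_{i\ge3}X_i\otimes X_i .
\]
This uses $n\ge2$. We have $\det\gamma_m=e^h\det\gamma$ and $\gamma_m=\gamma$ outside $\supp\beta$, and the $\gamma_m$ are uniformly elliptic. For $i=0,1,2$, the function
\[
r_i(y)=\frac1{m\,X_0y_0}\int_0^{my_0}\bigl(p_i(y,s)-1\bigr)\,ds
\]
is supported in $\supp\beta$ and satisfies
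\begin{equation}\label{corr}
r_i=O(1/m),\qquad X_jr_i=O(1/m)\quad(j\ge1),\qquad X_0r_i=p_i-1+O(1/m).
\end{equation}

Let $u$ and $v$ be the extensions of $f\in H^{1/2}(\Sigma)$ which minimise $E_\gamma$ and $E_{\gamma_m}$ respectively. Both are smooth in the interior, and elliptic estimates give $\|du\|_{C^1(\supp\beta)}\le C\|du\|_{L^2(M)}$. The function $u_m=u+r_0X_0u$ also has trace $f$. In terms of the associated bilinear forms, we therefore have $q_{\gamma_m}(f)=E_{\gamma_m}(u_m,v)$ and $q_\gamma(f)=E_\gamma(u,v)$.

Write $\mathcal R$ for any quantity bounded by $Cm^{-1}\|du\|_{L^2(M)}\|dv\|_{L^2(M)}$. By \eqref{corr}, $X_0u_m-p_0X_0u$ and $X_ju_m-X_ju$ (for $j\ge1$) are $O(m^{-1}\|du\|_{L^2(M)})$. Hence
\[
q_{\gamma_m}(f)-q_\gamma(f)=\sum_{i=1,2}\int_M(p_i-1)\,X_iu\,X_iv+\mathcal R
=\sum_{i=1,2}\int_M(X_0r_i)\,X_iu\,X_iv+\mathcal R .
\]
Put $\varphi=X_iu$ and integrate by parts twice:
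\begin{align*}
\int_M(X_0r_i)\,\varphi\,X_iv={}&\int_M\dive(r_i\varphi X_i)\,X_0v-\int_Mr_i\varphi\,[X_0,X_i]v\\
&-\int_Mr_i\dive(\varphi X_0)\,X_iv .
\end{align*}
By \eqref{corr}, each term on the right is of type $\mathcal R$. Thus
\[
|q_{\gamma_m}(f)-q_\gamma(f)|\le Cm^{-1}q_\gamma(f)^{1/2}q_{\gamma_m}(f)^{1/2},
\]
with $C$ independent of $f$ and $m$. It remains to take $m$ large.
\end{proof}

\begin{rem}
For $V=M$, Corollary \ref{cor} already follows by applying Proposition \ref{prop:lam} to the conformal factors of \cite{CEG}, which equal $1$ near $\Sigma$.
\end{rem}

\subsection{From approximate to exact eigenvalues}\label{sec:net}

Increasing $N$ if necessary, we assume that $N>b$ and $s_N<s_{N+1}$. Fix $s_*\in(s_N,s_{N+1})$.

Let $V_1,\dots,V_b$ be the components of $V$ which meet $\Sigma$. Choose disjoint smooth closed balls $D_{b+1},\dots,D_N$ in $\Sigma\cap V_b$. For $i\le b$, let $D_i$ be the closure of $(\Sigma\cap V_i)\setminus(D_{b+1}\cup\dots\cup D_N)$. Let $H_0\subset L^2(\Sigma)$ be the space of step functions $x=\sum_{i=1}^N x_i\mathbf 1_{D_i}$. For a vector $c=(c_{ij})_{b\le i<j\le N}$, define
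\[
A_c(x)=\sum_{b\le i<j\le N}c_{ij}(x_i-x_j)^2 .
\]
We identify this form with a symmetric operator on $H_0$, and denote its eigenvalues by $e_1(c)\le\dots\le e_N(c)$. When all the $c_{ij}$ are positive, its kernel is the $b$-dimensional space $\{x_b=\dots=x_N\}$. Let $H_1$ be the orthogonal complement of this space in $H_0$. The linear map $c\mapsto A_c|_{H_1}$ is injective. Counting dimensions, it is an isomorphism onto the symmetric operators on $H_1$.

The next lemma is a classical construction for symmetric non-negative matrices; compare \cite{So}.

\begin{lemma}\label{lem:net}
There is a vector $c^0$ with positive entries such that $e_k(c^0)=s_k$ for $b<k\le N$.
\end{lemma}

\begin{proof}
Let $\pi_k$ be the orthogonal projection of $H_0$ onto the $k$-dimensional space $\{x_k=\dots=x_N\}$. These spaces are nested, so the form
\[
s_{b+1}\|x-\pi_bx\|^2+\sum_{k=b+1}^{N-1}(s_{k+1}-s_k)\|x-\pi_kx\|^2
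\]
has the required eigenvalues. It equals $A_{c^0}$ for a vector $c^0$ with positive entries, because
\[
\|x-\pi_kx\|^2=\frac1{|D_k|+\dots+|D_N|}\sum_{k\le i<j\le N}|D_i||D_j|(x_i-x_j)^2.\qedhere
\]
\end{proof}

Let $P$ be a closed ball centred at $c^0$, so small that $c_{ij}>0$ and $e_N(c)<s_*$ for all $c\in P$.

\begin{lemma}\label{lem:stab}
There exists $\eta>0$ with the following property. Let $(\gamma_c)_{c\in P}$ be an admissible family such that, for every $c\in P$:
\begin{enumerate}
\item[(H1)] $\sigma_{N+1}(\gamma_c)\ge s_*$;
\item[(H2)] $\sigma_k(\gamma_c)\ge e_k(c)-\eta$ for $k\le N$;
\item[(H3)] there is a linear map $\iota:H_0\to H^{1/2}(\Sigma)$ with $\|\iota x-x\|\le\eta\|x\|$ and $q_{\gamma_c}(\iota x)\le A_c(x)+\eta\|x\|^2$.
\end{enumerate}
Then there exists $c\in P$ such that $\sigma_k(\gamma_c)=s_k$ for $b<k\le N$.
\end{lemma}

\begin{proof}
Here $o(1)$ tends to $0$ with $\eta$, uniformly in $c$ and in the family. Let $G_c$ be the positive part of $s_*-\Lambda_{\gamma_c}$. Let $G_c^0$ be equal to $s_*-A_c$ on $H_0$ and to $0$ on $H_0^\perp$. Both operators are non-negative, with norm at most $s_*$. By (H1) and (H2), $\tr G_c^2\le\tr(G_c^0)^2+o(1)$. By (H3), every unit vector $x\in H_0$ satisfies
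\[
\langle G_cx,x\rangle\ge s_*\|\iota x\|^2-q_{\gamma_c}(\iota x)-o(1)\ge\langle G_c^0x,x\rangle-o(1).
\]
Applying this to an eigenbasis of $A_c$ gives $\tr(G_cG_c^0)\ge\tr(G_c^0)^2-o(1)$. It follows that $\tr(G_c-G_c^0)^2=o(1)$, so $G_c=G_c^0+o(1)$ in operator norm.

When $c'\to c$, the ratio $q_{\gamma_{c'}}/q_{\gamma_c}$ tends to $1$ uniformly. Hence $(\Lambda_{\gamma_c}+1)^{-1}$ is norm continuous in $c$, and so is $G_c$. The eigenvalues of $G_c^0$ on $H_1$ stay in a compact subset of $(0,s_*)$, while its other eigenvalues are $0$ and $s_*$. For small $\eta$, the spectral projection $\Pi_c$ of $G_c$ associated with the eigenvalues $s_*-\sigma_k(\gamma_c)$, $b<k\le N$, is therefore continuous in $c$. It equals $\Pi+o(1)$, where $\Pi$ is the orthogonal projection onto $H_1$.

The map $I_c=\Pi_c(\Pi\Pi_c|_{H_1})^{-1/2}$ is an isometry from $H_1$ onto the range of $\Pi_c$. The operator $s_*-I_c^*G_cI_c$ on $H_1$ has eigenvalues $\sigma_{b+1}(\gamma_c),\dots,\sigma_N(\gamma_c)$. It can be written as $A_{\Phi(c)}|_{H_1}$, where $\Phi$ is continuous and $\Phi(c)=c+o(1)$. For small $\eta$, the map $c\mapsto c^0+c-\Phi(c)$ sends $P$ to itself. Brouwer's theorem provides a fixed point, at which $\Phi(c)=c^0$.
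\end{proof}

\section{Prescribed Steklov spectra on manifolds with fixed boundary}\label{sec:main}

Theorem \ref{thm:main} will follow from Propositions \ref{prop:raise} and \ref{prop:insert} below. The constants in the notation $O(\eps)$ depend only on $n$. The letter $C$ denotes constants which may change from line to line.

\subsection{Raising the spectrum gradually}

\begin{prop}\label{prop:raise}
Let $0<\eps<1/2$. There exist $\alpha\in(0,\eps]$, $k_0>N$ and $C>0$ with the following property. Given $\eta>0$, for every sufficiently small $\delta>0$ there is an admissible family of weights
\[
w_c=w^0+\sum_{b\le i<j\le N} c_{ij}w^{ij}\qquad(c\in P),
\]
with $w^0>0$ and $w^{ij}\ge0$, which satisfies \textup{(H2)}, \textup{(H3)} and
\begin{gather}
\sigma_{N+1}(w_c)\ge C^{-1}\delta^{-\alpha},\label{gap}\\
\sigma_k(w_c)^n=e^{O(\eps)}\max\bigl(k,\ \delta^{-n\alpha}k^{1-\alpha}\bigr)\qquad\text{for all }k\ge k_0.\label{high}
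\end{gather}
\end{prop}

\begin{proof}
Fix $R\ge2$ with $\coth(R-1)\le e^{\eps/2}$. Then fix $\alpha\in(0,\eps]$ so small that
\begin{equation}\label{alpha}
(2R)^\alpha\le e^\eps,\qquad \frac{\alpha^{1-\alpha}}{1-\alpha}+\alpha^{-\alpha}\coth(R-1)\le e^\eps .
\end{equation}

\smallskip
\textbf{Step 1: columns and tubes.}
Let $t$ be the distance to $\Sigma$, and use Fermi coordinates on a collar $\Sigma\times[0,2L]\subset V$. Let $\Gamma=\bigcup_{i>b}\partial D_i$. Take a vector field on $\Sigma$ which points strictly into the balls $D_{b+1},\dots,D_N$ along $\Gamma$, and let $\Phi_t$ be its flow. Define
\[
\Psi_i:D_i\times[0,L]\to M,\qquad\Psi_i(y,t)=(\Phi_{\pm t}(y),t),
\]
with the sign $+$ for $i>b$ and $-$ for $i\le b$. We call the images of these maps \emph{columns}. They cover $\Sigma$ and meet each other only along $\Gamma$. We take the vector field and $L$ so small that the metrics $\Psi_i^*g$, and $g$ itself on $\Sigma\times[0,L]$, are quasi-isometric to $g_0+dt^2$ with ratio $e^\eps$.

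A \emph{tube} is a smoothly embedded copy of $\overline B^n\times[0,1]$ in $V$, whose two ends lie in the interior of the faces $\{t=L\}$ of columns, which meets these faces transversally, and which otherwise lies in $\{t>L\}$. The sets $V_i\cap\{t>L\}$ are connected and have dimension $\ge3$. We can therefore choose the following tubes to be pairwise disjoint.
\begin{itemize}
\item For $i\le b$, we add finitely many tubes to the $i$-th column to obtain a connected set $U_i$. For $i>b$, we let $U_i$ be the column itself.
\item For $b\le i<j\le N$, we join the $i$-th and $j$-th columns by a further tube $T_{ij}$.
\end{itemize}
Each $U_i'=U_i\cap\{t\ge L/2\}$ is a connected Lipschitz domain. Let $U=\bigcup U_i$. Let $\kappa_{ij}>0$ be the least Dirichlet energy on $T_{ij}$ of a function equal to $1$ on one end and to $0$ on the other. Let $Y$ be a closed neighbourhood of $M\setminus V$ (possibly empty) which is disjoint from $\Sigma\times[0,L]$ and from all the tubes.

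\smallskip
\textbf{Step 2: the weights.}
Fix a smooth function $\ell$ on $[0,\infty)$, equal to $1$ near $0$, with $\max(1,t)\le\ell(t)\le2\max(1,t)$. Given $\delta$, choose a weight $\rho$ such that
\[
\rho=\ell(t/\delta)^\alpha\ \text{ on }\Sigma\times[0,L],\qquad\rho\ge(L/\delta)^\alpha\ \text{ on the tubes},\qquad\rho=1\ \text{ on }Y.
\]
For small $\theta>0$, let $\chi:M\to(0,1]$ be smooth, equal to $1$ on $U\cup Y\cup\{t\le\theta\}$, and equal to $\theta$ at distance $\ge\theta$ from this set. Let $\zeta_{ij}:M\to[0,1]$ be smooth, equal to $1$ on $T_{ij}$, and supported in its $\theta$-neighbourhood. Put
\[
w_c=\chi\rho+\sum_{b\le i<j\le N}\frac{c_{ij}}{\kappa_{ij}}\,\zeta_{ij},
\]
and write $E=E_{w_c}$. This family is admissible. The estimates of Steps 3 and 4 hold for all small $\theta$, with constants independent of $\delta$, $\theta$ and $c$. The value of $\theta$ is chosen in Step 5.

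\smallskip
\textbf{Step 3: proof of \eqref{high}.}
For $\mu>0$ put $\Theta(\mu)=\max(1,1/(\delta\mu))^\alpha$. For all $t\ge0$,
\begin{equation}\label{slow}
\Theta(\mu)\min(1,\mu t)^\alpha\le\ell(t/\delta)^\alpha\le2^\alpha\,\Theta(\mu)\max(1,\mu t)^\alpha .
\end{equation}
Every $a\in H^1(0,R)$ satisfies
\begin{gather*}
|a(0)-a(\alpha)|^2\le\frac{\alpha^{1-\alpha}}{1-\alpha}\int_0^\alpha s^\alpha a'^2\,ds,\\
a(\alpha)^2\le\coth(R-\alpha)\int_\alpha^R(a'^2+a^2)\,ds .
\end{gather*}
Since $\min(1,s)^\alpha\ge\alpha^\alpha$ for $s\ge\alpha$, the Cauchy--Schwarz inequality and \eqref{alpha} give
\[
a(0)^2\le e^\eps\int_0^R\min(1,s)^\alpha(a'^2+a^2)\,ds.
\]
Substituting $s=\mu t$ and using \eqref{slow}, we obtain for $\mu\ge R/L$ and $a\in H^1(0,L)$
\begin{equation}\label{oned}
\int_0^L\ell(t/\delta)^\alpha(a'^2+\mu^2a^2)\,dt\ge e^{-\eps}\mu\,\Theta(\mu)\,a(0)^2 .
\end{equation}

Let $\mu_1^2\le\mu_2^2\le\cdots$ be the Neumann eigenvalues of the disjoint union of the $D_i$, with orthonormal eigenfunctions $\phi_j$. Pull $u\in H^1(M)$ back by the maps $\Psi_i$ and expand it as $\sum_ja_j(t)\phi_j$. On the columns $w_c\ge\ell(t/\delta)^\alpha$, so
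\[
E(u)\ge e^{O(\eps)}\sum_j\int_0^L\ell(t/\delta)^\alpha(a_j'^2+\mu_j^2a_j^2)\,dt,\qquad\|u\|^2=\sum_ja_j(0)^2 .
\]
Impose $a_1(0)=\dots=a_{k-1}(0)=0$ and apply \eqref{oned} with $\mu=\mu_k$. This gives $\sigma_k(w_c)\ge e^{O(\eps)}\mu_k\Theta(\mu_k)$ as soon as $\mu_k\ge R/L$.

For the upper bound, let $\hat\mu_k^2$ be the $k$-th Laplace eigenvalue of $\Sigma$, and suppose that $\hat\mu_k\ge2R/L$. Let $a(s)=\sinh(R-s)/\sinh R$ on $[0,R]$, extended by $0$. Then $\int(a'^2+a^2)=\coth R\le e^\eps$. Use the test functions $\phi(y)a(\hat\mu_kt)$, where $\phi$ lies in the span of the first $k$ Laplace eigenfunctions. They are supported in $\{t\le R/\hat\mu_k\}$, where
\[
w_c\le\ell(t/\delta)^\alpha\le(2R)^\alpha\Theta(\hat\mu_k).
\]
Hence $\sigma_k(w_c)\le e^{O(\eps)}\hat\mu_k\Theta(\hat\mu_k)$.

Since $W=1$, Weyl's law for the Laplacian gives $\mu_k\sim\hat\mu_k\sim k^{1/n}$. Neither sequence depends on $\delta$, and $\mu\Theta(\mu)=\max(\mu,\delta^{-\alpha}\mu^{1-\alpha})$. This proves \eqref{high}, with $k_0$ independent of $\delta$.

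\smallskip
\textbf{Step 4: proof of \eqref{gap} and (H2).}
Given $u\in H^1(M)$, let $x\in H_0$ be the orthogonal projection of $u|_\Sigma$, so that $x_i$ is the mean of $u$ on $D_i$. Let $x_i'$ be its mean on $U_i'$. On $U_i$ we have $w_c\ge\delta^{-\alpha}\min(t,L)^\alpha$. The Poincar\'e inequality therefore gives $\|u-x_i'\|^2_{H^1(U_i')}\le C\delta^\alpha E(u)$. For $y\in D_i$ and $t\in[L/2,L]$,
\[
|u(y)-u(\Psi_i(y,t))|^2\le\frac{L^{1-\alpha}}{1-\alpha}\int_0^Ls^\alpha\,|\partial_s(u\circ\Psi_i)(y,s)|^2\,ds .
\]
Integrating in $y$ and $t$ gives $\|u-x_i'\|^2_{L^2(D_i)}\le C\delta^\alpha E(u)$. In particular $|x_i-x_i'|^2\le C\delta^\alpha E(u)$, and so
\begin{equation}\label{poinc}
\|u-x\|^2+\sum_i\|u-x_i\|^2_{H^1(U_i')}\le C\delta^\alpha E(u).
\end{equation}
The $N$ conditions $x=0$ now yield \eqref{gap}.

Extend $u-x_i$ from $U_i'$ and $u-x_j$ from $U_j'$, and cut off these extensions. By \eqref{poinc}, we obtain $v\in H^1(T_{ij})$ such that $\int_{T_{ij}}|dv|^2\le C\delta^\alpha E(u)$, and such that $u-v$ equals $x_i$ and $x_j$ on the two ends of $T_{ij}$. Therefore
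\[
\kappa_{ij}^{1/2}|x_i-x_j|\le\|du\|_{L^2(T_{ij})}+C\delta^{\alpha/2}E(u)^{1/2}.
\]
The tubes are disjoint and $w_c\ge c_{ij}/\kappa_{ij}$ on $T_{ij}$, so $A_c(x)\le(1+C\delta^{\alpha/2})E(u)$. If $x$ is orthogonal to the first $k-1$ eigenvectors of $A_c$, then
\[
e_k(c)\|u\|^2\le A_c(x)+e_k(c)\|u-x\|^2\le(1+C\delta^{\alpha/2})E(u).
\]
This gives (H2) when $\delta$ is small.

\smallskip
\textbf{Step 5: proof of (H3).}
Now $\delta$, and hence $\rho$, is fixed. Let $h_{ij}$ be a Lipschitz function on $T_{ij}$, equal to $1$ on the end in $U_i$ and to $0$ on the other end, with energy close to $\kappa_{ij}$. Let $\xi$ be a cut-off function of small energy which vanishes near $\Gamma$ and equals $1$ outside a small neighbourhood of $\Gamma$. For $x\in H_0$, put
\[
u_x=x_i\,\xi\ \text{ on }U_i,\qquad u_x=x_j+(x_i-x_j)h_{ij}\ \text{ on }T_{ij},\qquad u_x=0\ \text{ on }Y.
\]
Different sets $U_i$ meet only along $\Gamma$, so $u_x$ is Lipschitz on the compact set $U\cup Y\cup\bigcup T_{ij}$. Extend it to a Lipschitz function on $M$, linearly in $x$, and let $\iota x=u_x|_\Sigma$.

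As $\theta\to0$, the weight $w_c$ stays bounded. It converges almost everywhere to $\rho$ on $U$, to $c_{ij}/\kappa_{ij}$ on $T_{ij}$, to $1$ on $Y$, and to $0$ elsewhere. Hence
\[
E(u_x)\longrightarrow\sum_ix_i^2\int_{U_i}\rho\,|d\xi|^2+\sum_{b\le i<j\le N}\frac{c_{ij}}{\kappa_{ij}}(x_i-x_j)^2\int_{T_{ij}}|dh_{ij}|^2,
\]
uniformly for $c\in P$ and $\|x\|=1$. We obtain (H3) by choosing first $\xi$ and the $h_{ij}$, and then $\theta$.
\end{proof}

\subsection{Inserting eigenvalues}

The next proposition adds finitely many numbers to a spectrum, with an error that is uniform in the index.

\begin{prop}\label{prop:insert}
Let $\tau_1,\dots,\tau_J>0$. For small $R>0$ there are weights $\chi_R\le1$, each equal to $1$ outside a compact subset of $V\setminus\Sigma$, with the following property. Let $w$ be a weight equal to $1$ near $\Sigma$, and let $(\tilde\sigma_k(w))_{k\ge1}$ be the non-decreasing rearrangement of $\tau_1,\dots,\tau_J,\sigma_1(w),\sigma_2(w),\dots$. Then
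\[
\lim_{R\to0}\ \sup_{k\ge2}\Bigl|\frac{\sigma_k(\chi_Rw)}{\tilde\sigma_k(w)}-1\Bigr|=0 .
\]
The convergence is uniform when $w$ ranges over an admissible family.
\end{prop}

We first construct a single cavity. Take coordinates $y=(y',y_{n+1})$, with $y_{n+1}\ge0$, centred at a point of $\Sigma$, and let $B_R$ be the half-ball $\{|y|<R\}$. For a weight $\chi$, let $\nu_1(\chi)\le\nu_2(\chi)\le\cdots$ be the Steklov--Dirichlet eigenvalues of $B_R$. These are the min-max values of $E_\chi(u)/\|u\|^2$ on the functions $u\in H^1(M)$ which vanish outside $B_R$.

\begin{lemma}\label{lem:cavity}
Let $\tau>0$. For every small $R$ there is a weight $\chi\le1$, equal to $1$ outside a compact subset of $B_{R^2}\setminus\Sigma$, such that
\[
\nu_1(\chi)=\tau,\qquad\nu_{j+1}(\chi)\ge\frac{j^{1/n}}{CR}\quad(j\ge1),
\]
where $C$ does not depend on $R$.
\end{lemma}

\begin{proof}
Let $r=R^2$ and consider the following subsets of $B_R$:
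\[
K^-=\{|y'|+2y_{n+1}\le r\},\qquad K^+=\{|y'|+y_{n+1}\ge r\}.
\]
They cover $\Sigma\cap B_R$ and meet only along the sphere $\Gamma'=\{|y'|=r,\ y_{n+1}=0\}$. The open region $Z$ between them lies in $B_r\setminus\Sigma$. We consider weights $\chi\le1$ which equal $1$ outside a compact subset of $Z$.

A half-ball is bi-Lipschitz equivalent to a cube, by a map which sends the flat face to a face. Separation of variables on the cube and scaling show that, for $j\ge1$ and small $\varrho$,
\begin{equation}\label{cube}
\int_{\Sigma\cap B_\varrho}v^2\le C\varrho\,j^{-1/n}\int_{B_\varrho}|dv|^2
\end{equation}
for all $v\in H^1(B_\varrho)$ which satisfy $j$ suitable linear conditions. If $v$ vanishes on $\{|y|=\varrho\}$, then $j-1$ conditions suffice.

Let $u$ vanish outside $B_R$. The sets $K^-$ and $K^+\cap B_{2r}$ are dilates of fixed connected Lipschitz domains. We can therefore extend $u|_{K^-}$ to $u^-\in H^1(B_r)$ and $u|_{K^+}$ to $u^+\in H^1(B_R)$, linearly in $u$, in such a way that
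\[
\int_{B_r}|du^-|^2+\int_{B_R}|du^+|^2\le C\int_{K^-\cup K^+}|du|^2\le CE_\chi(u).
\]
Apply \eqref{cube} to $u^-$ and $u^+$. Under $2j-1$ linear conditions we get $\|u\|^2\le CRj^{-1/n}E_\chi(u)$. Thus $\nu_{2j}(\chi)\ge j^{1/n}/(CR)$, with $C$ independent of $R$ and $\chi$. Since $j+1\ge2\lceil j/2\rceil$, the bound on $\nu_{j+1}$ follows.

It remains to adjust $\nu_1$. Let $\xi$ be a cut-off function of small energy for $\Gamma'$. Extend the function equal to $\xi$ on $K^-$ and to $0$ on $K^+$ to a Lipschitz function $u$. Its energy outside $Z$ is as small as we wish, while $\|u\|^2$ is close to $|\Sigma\cap B_r|$. Taking $\chi^*$ very small on a large compact subset of $Z$, we obtain $\nu_1(\chi^*)<\tau$. On the other hand, \eqref{cube} gives $\nu_1(1)\ge1/(CR)>\tau$ for small $R$. By continuity, some convex combination $\chi$ of $1$ and $\chi^*$ satisfies $\nu_1(\chi)=\tau$.
\end{proof}

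\begin{proof}[Proof of Proposition \ref{prop:insert}]
Fix distinct points $z_1,\dots,z_J\in\Sigma$. Apply Lemma \ref{lem:cavity} at $z_i$ with $\tau=\tau_i$, and let $\chi_R$ be the product of the resulting weights. Given $w$, fix $R_0$ such that the half-balls $B_{R_0}(z_i)$ are disjoint and $w=1$ on them, and assume that $R<R_0/2$. Write $\tilde\sigma_k=\tilde\sigma_k(w)$. By \eqref{weyl}, $\tilde\sigma_k\sim k^{1/n}$.

\smallskip
\textbf{Upper bound.}
Fix $k$. Multiply the first $k$ eigenfunctions of $w$ by a cut-off function of small energy which vanishes near the points $z_i$. For small $R$, the resulting functions vanish on the half-balls $B_R(z_i)$. Add to them the first Steklov--Dirichlet eigenfunction of each half-ball. The min-max principle on their span gives $\limsup_{R\to0}\sigma_k(\chi_Rw)\le\tilde\sigma_k$. Moreover, for all $k$ and $R$,
\[
\sigma_k(\chi_Rw)\le\sigma_k(w)\le\tilde\sigma_{k+J},
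\]
and $\tilde\sigma_{k+J}/\tilde\sigma_k\to1$ as $k\to\infty$. Together these facts give
\[
\limsup_{R\to0}\ \sup_{k\ge2}\ \sigma_k(\chi_Rw)/\tilde\sigma_k\le1.
\]

\smallskip
\textbf{Lower bound.}
For $1\le i\le J$, let $\psi_i$ be equal to $1$ on $B_{R^2}(z_i)$, to $0$ outside $B_R(z_i)$, and to
\[
\cos\Bigl(\frac\pi2\,\frac{\log(|y|/R^2)}{\log(1/R)}\Bigr)
\]
in between. Let $\psi_0=(1-\sum_{i\ge1}\psi_i^2)^{1/2}$. Then $\sum_{i\ge0}|d\psi_i|^2$ is supported in the half-annuli $\{R^2\le|y|\le R\}$, where it is at most $C(\log R)^{-2}|y|^{-2}$.

Since $n\ge2$, Hardy's inequality
\[
\int_r^\infty f^2s^{n-2}\,ds\le\frac4{(n-1)^2}\int_r^\infty f'^2s^n\,ds
\]
holds for all $f$ with bounded support, with no condition at $s=r$. Apply it along rays to $u\in H^1(M)$, after cutting $u$ off between $|y|=R_0/2$ and $|y|=R_0$. This gives
\begin{align*}
\int_{R^2\le|y|\le R}\frac{u^2}{|y|^2}&\le C\int_{R^2\le|y|\le R_0}|du|^2+C\int_{R_0/2\le|y|\le R_0}u^2\\
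&\le C\bigl(E_{\chi_Rw}(u)+\|u\|^2\bigr).
\end{align*}
The last step is the Poincar\'e inequality with a boundary term on a fixed half-annulus.

Now use the identity $\sum_{i\ge0}|d(\psi_iu)|^2=|du|^2+u^2\sum_{i\ge0}|d\psi_i|^2$. With $\eta_R=C(\log R)^{-2}$, we obtain
\[
E_w(\psi_0u)+\sum_{i\ge1}E_{\chi_R}(\psi_iu)\le(1+\eta_R)E_{\chi_Rw}(u)+\eta_R\|u\|^2,
\]
while $\sum_{i\ge0}\|\psi_iu\|^2=\|u\|^2$. Let $(\hat\sigma_k)$ be the non-decreasing rearrangement of the spectrum of $w$ together with all the Steklov--Dirichlet eigenvalues of the $J$ half-balls. The max-min principle gives
\begin{equation}\label{ims}
(1+\eta_R)\,\sigma_k(\chi_Rw)+\eta_R\ge\hat\sigma_k .
\end{equation}

The sequence $(\hat\sigma_k)$ is obtained from $(\tilde\sigma_k)$ by inserting the eigenvalues $\nu_2,\nu_3,\dots$ of each half-ball. By Lemma \ref{lem:cavity}, at most $C(Rs)^n$ of these lie in $[0,s]$. Since $\hat\sigma_k\le\tilde\sigma_k\le Ck^{1/n}$, it follows that
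\[
\hat\sigma_k\ge\tilde\sigma_{k'},\qquad k'=k-\lfloor CR^nk\rfloor .
\]
Either $k'=k$, or $k\ge1/(CR^n)$. In view of $\tilde\sigma_k\sim k^{1/n}$, the ratio $\tilde\sigma_{k'}/\tilde\sigma_k$ tends to $1$ as $R\to0$, uniformly in $k\ge2$. As $\tilde\sigma_2>0$, the lower bound follows from \eqref{ims}.

\smallskip
Finally, replacing $w$ by $w'$ changes $\log\sigma_k(\chi_Rw)$ and $\log\tilde\sigma_k(w)$ by at most $\sup_M|\log(w'/w)|$, for all $k\ge2$ and all $R$. By compactness, the convergence is uniform on admissible families.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to prove the theorem for $\eps<1/2$, with the inequality replaced by $\sigma_k(g')=e^{O(\eps)}s_k$. Choose the ball $P$ of Section \ref{sec:net} so small that $e^{-\eps}\le c_{ij}/c_{ij}^0\le e^\eps$ on $P$. Let $\eta$ be given by Lemma \ref{lem:stab}. Decreasing $\eta$, we may assume that (H3) implies $\sigma_N(\gamma_c)<s_{N+1}$, by the min-max principle. Let $(w_c)$ be given by Proposition \ref{prop:raise} with $\eta/3$ in place of $\eta$, for a small $\delta$ specified below. Then $e^{-\eps}w_{c^0}\le w_c\le e^\eps w_{c^0}$.

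\smallskip
\textbf{Step 1: the raised spectrum is close to a subsequence of $(s_k)$.}
Let $F(j)=\max(j,\delta^{-n\alpha}j^{1-\alpha})$. As a function of a real variable, $F$ has slope at least $1-\alpha$, and $F(j)=j$ for $j\ge\delta^{-n}$. Define
\[
y_j=\min\bigl(\sigma_j(w_{c^0})^n,F(k_0)\bigr)\quad(N<j<k_0),\qquad y_j=F(j)\quad(j\ge k_0).
\]
This sequence is non-decreasing. By \eqref{high}, $\sigma_j(w_c)^n=e^{O(\eps)}y_j$ for all $j>N$ and $c\in P$. By \eqref{gap}, we can fix $\delta$ so small that
\begin{gather*}
y_{N+1}\ge(k_0+1)/\eps,\qquad\sigma_{N+1}(w_c)\ge s_{N+1}\quad(c\in P),\\
e^{-\eps}k\le s_k^n\le e^\eps k\quad(k\ge y_{N+1}).
\end{gather*}
In particular $y_j\ge j$ for all $j>N$. Put
\[
k(j)=j+\max_{N<i\le j}\lceil y_i-i\rceil\qquad(j>N).
\]
The map $j\mapsto k(j)$ is strictly increasing, $k(j)\ge y_j$, and $k(j)-j$ is eventually constant. The set $I$ of integers $k>N$ which are not of the form $k(j)$ is therefore finite.

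The lower bound on the slope of $F$ and the monotonicity of $(y_j)$ give $y_j-y_i\ge j-i-\alpha j-k_0$ whenever $N<i\le j$. Hence
\[
y_j\le k(j)\le y_j+\alpha j+k_0+1\le(1+2\eps)y_j ,
\]
and consequently
\begin{equation}\label{match}
\sigma_j(w_c)=e^{O(\eps)}s_{k(j)}\qquad\text{for all }j>N\text{ and }c\in P.
\end{equation}

\smallskip
\textbf{Step 2: the missing terms.}
Apply Proposition \ref{prop:insert} to the numbers $s_k$, $k\in I$. They are all at least $s_{N+1}$, and $\sigma_N(w_c)<s_{N+1}\le\sigma_{N+1}(w_c)$. Therefore
\[
\tilde\sigma_k(w_c)=\sigma_k(w_c)\quad(k\le N),\qquad\tilde\sigma_{N+1}(w_c)\ge s_{N+1}>s_* .
\]
By \eqref{match}, the numbers $\tilde\sigma_k(w_c)$, $k>N$, are in bijection with the numbers $s_k$, $k>N$, in such a way that corresponding terms have ratio $e^{O(\eps)}$. Such a bound is preserved when both sequences are put in non-decreasing order. Thus $\tilde\sigma_k(w_c)=e^{O(\eps)}s_k$ for all $k>N$.

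For $R$ small, the admissible family $\gamma_c=\chi_Rw_c$ therefore satisfies
\begin{equation}\label{final}
\sigma_k(\gamma_c)=e^{O(\eps)}s_k\qquad\text{for all }k>N\text{ and }c\in P,
\end{equation}
as well as $\min_P\sigma_{N+1}(\gamma_c)>s_*$, and (H2) with $2\eta/3$ in place of $\eta$. It inherits (H3) from $(w_c)$, because $\chi_R\le1$.

\smallskip
\textbf{Step 3: exact values.}
Lemma \ref{lem:stab} gives $c\in P$ such that $\sigma_k(\gamma_c)=s_k$ for $b<k\le N$. Together with \eqref{final}, this proves part (i), with $g'=(\chi_Rw_c)^{2/(n-1)}g$.

For part (ii), apply Proposition \ref{prop:lam} to the whole family $(\gamma_c)_{c\in P}$. If the error is small enough, the resulting admissible family $(\tilde\gamma_c)$ still satisfies \eqref{final}, (H1), (H2) and (H3). Lemma \ref{lem:stab} gives a parameter $c$ such that $\sigma_k(\tilde\gamma_c)=s_k$ for $b<k\le N$. Since $\det\tilde\gamma_c=1$, the metric $g'$ dual to $\tilde\gamma_c$ has volume form $dv_g$, and it has all the required properties.
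\end{proof}

\begin{rem}
For connected $V$, the theorem determines the closure of the set of non-zero Steklov spectra for the distance $\sup_k|\log(s_k/s_k')|$. It does not describe this set itself, and it gives no bound on the additive errors $\sigma_k(g')-s_k$ that is uniform in $k$. Such finer questions involve the remainder in \eqref{weyl}, which our construction does not control.
\end{rem}

\end{document}
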